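\documentclass[10pt]{article}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of a structure theorem for graphs\\ with no independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \textit{independent transversal} (IT) of a graph whose vertices are partitioned into blocks is a choice of pairwise non-adjacent vertices, one from every block. Haxell and Wdowinski proved that if a disjoint union of $r-1$ complete bipartite graphs on $r$ blocks is block-minimal with no IT, then some component has each of its sides inside a single block. From this they obtained a recursive description of all such partitioned graphs. We prove their theorem by one extremal choice and one application of Hall's theorem. The proof needs neither their induced matching configurations nor the saturation and splitting used for the equivalent statement about unsatisfiable formulas. It also shows that, instead of assuming the components to be complete bipartite, it suffices to assume that the graph is triangle-free.
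\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph and $\mathcal{P} = \{V_1, \ldots, V_r\}$ is a partition of $V(G)$ into nonempty sets, called \textit{blocks}. A \textit{partial IT} is an independent set with at most one vertex in each block, and it is an \textit{independent transversal} (IT) if it meets all the blocks. We call $G$ \textit{block-minimal with no IT} if it has no IT, but every proper subfamily of the blocks has an IT in the subgraph that it induces.

Haxell \cite{Ha1, Ha2} showed that blocks of size at least $2d$ force an IT in a graph of maximum degree $d$. Szab\'o and Tardos \cite{SzTa} showed that this is sharp, by partitioning the disjoint union of $2d-1$ copies of $K_{d,d}$ into $2d$ blocks of size $2d-1$ with no IT. Haxell and Wdowinski \cite{HaWd} introduced a recursive operation that produces these examples and many others, and they proved that it generates every partition with the parameters of Szab\'o and Tardos. Their constructions are quick to verify. The converse is the difficult part of their paper, and it rests on the following structure theorem.

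\begin{thm}[{\cite[Theorem 16]{HaWd}}] \label{two-blocks}
Let $r \ge 2$, and suppose that the graph $G$ and its partition $\mathcal{P} = \{V_1, \ldots, V_r\}$ have these properties:
\begin{itemize}
	\item[(a)] $G$ is block-minimal with no IT,
	\item[(b)] every component of $G$ is complete bipartite, and
	\item[(c)] $G$ has $r-1$ components.
\end{itemize}
Then some component $K_{A,B}$ of $G$ satisfies $A \subseteq V_i$ and $B \subseteq V_j$ for two distinct blocks $V_i, V_j$.
\end{thm}

The proof in \cite{HaWd} runs an algorithm of Haxell and Szab\'o \cite{HaSz} to build a spanning induced matching with a tree structure. It analyzes this structure in nine claims and then modifies it repeatedly by exchanging vertices. Wdowinski \cite{Wd} recently adapted the same approach to reconfigurations of IT's.

Theorem \ref{two-blocks} is also equivalent to an older result about Boolean formulas. Regard each component as a variable, its two sides as the two literals, and each block as the clause that lists the sides it meets. Conditions (a), (b), (c) then describe a minimally unsatisfiable formula with $r$ clauses and $r-1$ variables. The conclusion says that some variable occurs exactly once with each sign, which is a theorem of Davydov, Davydova, and Kleine B\"uning \cite{DaDaKl}.

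The simplest earlier proof that we know is in this language and is due to Kullmann \cite[Lemma C.2]{Ku}; see \cite[Section 1.3]{KuZh2} for a concise account. One first \textit{saturates} the formula, adding literals to clauses for as long as it stays unsatisfiable. One shows that a saturated formula remains minimally unsatisfiable when a variable is given a value, and that no other variable disappears if this variable has the fewest occurrences. Finally one applies Tarsi's lemma \cite{AhLi}, that a minimally unsatisfiable formula has more clauses than variables. That lemma needs its own proof, by matching theory or by induction.

Our proof leaves the graph unchanged and uses neither induction nor Tarsi's lemma. Its only tool is Hall's theorem \cite{Hall}: a finite family of sets has distinct representatives if, for every $k$, any $k$ of the sets together contain at least $k$ elements. For a set $Y$ of components of $G$, let $N(Y)$ be the set of blocks that meet some member of $Y$. The argument is the following lemma, which makes no assumption on the shape of the components.

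\begin{lem} \label{key-lemma}
If $G$ is block-minimal with no IT, with $r \ge 2$ blocks and at least $r-1$ components, then $G$ has a component in which any two vertices from different blocks are adjacent.
\end{lem}

\begin{proof}
Choose an inclusion-minimal nonempty set $Y$ of components with $|N(Y)| \le |Y| + 1$. This is possible because the set of all components satisfies the inequality. Let $K \in Y$, and suppose that $K$ has non-adjacent vertices $u, v$ in different blocks $U, V$.

By the minimality of $Y$, every nonempty $Z \subseteq Y \setminus \{K\}$ has $|N(Z)| \ge |Z| + 2$, and hence $|N(Z) \setminus \{U, V\}| \ge |Z|$. By Hall's theorem, we can pick one vertex from each component in $Y \setminus \{K\}$ so that the picked vertices lie in distinct blocks other than $U$ and $V$. Together with $u$ and $v$, they form a partial IT $T$ of size $|Y| + 1 \ge |N(Y)|$, so $T$ meets exactly the blocks in $N(Y)$. By block-minimality, the blocks outside $N(Y)$ have an IT $T'$ (empty if there are no such blocks). Since $T'$ avoids every component in $Y$, the set $T \cup T'$ is an IT of $G$, a contradiction.
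\end{proof}

\begin{proof}[Proof of Theorem \ref{two-blocks}]
Let $K_{A,B}$ be the component given by Lemma \ref{key-lemma}. Each of $A$ and $B$ is independent, so each lies within a single block. They cannot lie in the same block $V_i$, since then any vertex of $K_{A,B}$ would extend an IT of $G - V_i$ to an IT of $G$.
\end{proof}

The ingredients of this argument come from the study of unsatisfiable formulas. Serving some clauses by a matching and the rest by minimality is the idea behind the matching proof of Tarsi's lemma, which goes back to Aharoni and Linial \cite{AhLi}. Szeider \cite{Sz} studied the \textit{surplus} $|N(Y)| - |Y|$ for formulas, and used the fact that a surplus lets a matching avoid prescribed clauses. Kullmann and Zhao \cite{KuZh1, KuZh2} pass to a set of variables of minimum surplus in order to extend degree bounds beyond minimally unsatisfiable formulas, having first proved those bounds by saturation. Our contribution is the observation that, once $Y$ is inclusion-minimal, the matching argument gives Theorem \ref{two-blocks} directly.

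The proof of Theorem \ref{two-blocks} is now complete, and the remaining sections contain consequences and a variant. In Section \ref{section-characterize}, we deduce the recursive characterization of Haxell and Wdowinski, extended to triangle-free graphs, and apply it to disjoint unions of $K_{d,d}$. In Section \ref{section-fewer}, we generalize Lemma \ref{key-lemma} to any number of components, with a proof that does not quote even Hall's theorem.

\section{Characterizing graphs with many components and no IT} \label{section-characterize}

In this section, we recover the consequences of Theorem \ref{two-blocks} that were drawn in \cite{HaWd}. They are stated in terms of the following operation, a special case of the one in \cite[Lemma 3]{HaWd}.

Let $W$ be a block of a vertex-partitioned graph. To \textit{attach} $K_{A,B}$ at $W$, where $A$ and $B$ are nonempty sets of new vertices, add $K_{A,B}$ as a new component, split $W$ into two possibly empty sets $W_A$ and $W_B$, and replace $W$ by the two blocks $A \cup W_A$ and $B \cup W_B$. A vertex-partitioned graph is \textit{constructible} if it arises by a sequence of attachments from a single complete bipartite graph whose two sides are the blocks. Each attachment adds one block and one component, so a constructible graph with $r$ blocks is a disjoint union of exactly $r-1$ complete bipartite graphs.

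\subsection{Triangle-free graphs}

Haxell and Wdowinski \cite[Theorem 19]{HaWd} showed that conditions (a), (b), (c) imply constructibility. Their induction, run with Lemma \ref{key-lemma} in place of Theorem \ref{two-blocks}, gives a stronger statement.

\begin{thm} \label{triangle-free}
Let $G$ be triangle-free and block-minimal with no IT, with $r \ge 2$ blocks and at least $r-1$ components. Then $G, \mathcal{P}$ is constructible.
\end{thm}

\begin{proof}
We argue by induction on $r$. Let $K$ be the component given by Lemma \ref{key-lemma}. It meets at least two blocks, as in the proof of Theorem \ref{two-blocks}, and at most two because it has no triangle. Say these are $V_{r-1}$ and $V_r$, and let $A$ and $B$ be their respective intersections with $V(K)$. All edges between $A$ and $B$ are present, so an edge inside either set would create a triangle. Thus $K = K_{A,B}$.

Let $W = (V_{r-1} \cup V_r) \setminus (A \cup B)$. If $W$ is empty, then the two blocks $V_{r-1} = A$ and $V_r = B$ have no IT. By block-minimality $r = 2$ and $G = K$, and we are done. Otherwise, $G, \mathcal{P}$ is obtained by attaching $K$ at $W$ to the graph $G' = G - V(K)$ with blocks $V_1, \ldots, V_{r-2}, W$.

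The graph $G'$ has no IT. Indeed, an IT of $G'$ would meet exactly one of $V_{r-1}$ and $V_r$, and adding a vertex of $K$ from the other would give an IT of $G$. In particular, $G'$ has at least two blocks. Next we check block-minimality. The blocks $V_1, \ldots, V_{r-2}$ have an IT because $G$ is block-minimal. For $k \le r-2$, an IT of $G - V_k$ cannot meet both $A$ and $B$, so one of its two vertices in $V_{r-1} \cup V_r$ lies in $W$. Discarding the other leaves an IT of $G' - V_k$.

Finally, $G'$ is triangle-free and has $r-1$ blocks and at least $r-2$ components. It is constructible by induction, and hence so is $G$.
\end{proof}

Triangles must be excluded: two disjoint triangles, with three blocks that each take one vertex from both, satisfy all the other hypotheses. Note also that every block of a constructible graph contains a whole side of some component, since attachments preserve this property. This recovers \cite[Lemma 28]{HaWd}, the statement through which Theorem \ref{two-blocks} was proved there.

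\subsection{Disjoint unions of $K_{d,d}$}

To apply these theorems to partitions with the parameters of Szab\'o and Tardos, one must know that such partitions are block-minimal. In \cite{HaWd} this is deduced from results that Aharoni, Holzman, Howard, and Spr\"ussel \cite{AhHoHoSp} proved topologically. With Theorem \ref{triangle-free}, it is enough to count vertices.

\begin{cor}[{\cite[Corollaries 17 and 20]{HaWd}}] \label{Kdd}
Let $G$ consist of $2d-1$ disjoint copies of $K_{d,d}$, partitioned into $2d$ blocks of size $2d-1$ with no IT. Then $G, \mathcal{P}$ is constructible, and some copy of $K_{d,d}$ lies in the union of two blocks.
\end{cor}

\begin{proof}
Take a minimal family of blocks with no IT, say $s \ge 2$ blocks inducing the subgraph $H$. Then $H$ is triangle-free and block-minimal with no IT. By Theorem \ref{triangle-free}, if $H$ has at least $s-1$ components then it has exactly $s-1$. So $H$ has at most $s-1$ components, each with at most $2d$ vertices. Hence $s(2d-1) \le 2d(s-1)$, that is, $s \ge 2d$. Therefore $H = G$, and Theorems \ref{two-blocks} and \ref{triangle-free} apply to $G$.
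\end{proof}

\section{Graphs with fewer components} \label{section-fewer}

In this section, we prove a statement whose case $t = 1$ is Lemma \ref{key-lemma}. For disjoint unions of complete bipartite graphs, it is Kullmann's bound on the occurrences of a variable \cite[Lemma C.2]{Ku}, and its case $t = 0$ is Tarsi's lemma.

\begin{thm} \label{general}
Let $G$ be block-minimal with no IT, with $r \ge 2$ blocks, and let $t \ge 0$ be an integer. If $G$ has at least $r-t$ components, then some component contains no partial IT of size $t+1$.
\end{thm}

Since a single vertex is a partial IT, the case $t = 0$ says that $G$ has at most $r-1$ components. The proof of Lemma \ref{key-lemma} gives Theorem \ref{general} once $|Y| + 1$ is replaced by $|Y| + t$, and the pair $u, v$ by $t+1$ vertices. We give instead a version in which the induction hypothesis replaces Hall's theorem. It is a little longer, and it yields a proof of Theorem \ref{two-blocks} from the definitions alone.

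\begin{proof}
We use strong induction on $r$, for all $t$ at once. Choose an inclusion-minimal nonempty set $Y$ of components with $|N(Y)| \le |Y| + t$. Let $K \in Y$, and suppose that $K$ contains a partial IT $I$ of size $t+1$. Let $\mathcal{Q}$ be the set of blocks in $N(Y)$ that miss $I$, so that $|\mathcal{Q}| \le |Y| - 1$ and $|\mathcal{Q}| < r$. Let $X$ be the set of vertices in the components of $Y \setminus \{K\}$.

The sets $U \cap X$ with $U \in \mathcal{Q}$ have no IT, since such an IT would combine with $I$ and an IT of the blocks outside $N(Y)$ to give an IT of $G$. Take a minimal $\mathcal{S} \subseteq \mathcal{Q}$ such that the sets $U \cap X$ with $U \in \mathcal{S}$ have no IT. At most $|\mathcal{S}| - 1$ members of $Y \setminus \{K\}$ meet these sets. Indeed, if one of the sets is empty, then $|\mathcal{S}| = 1$ and no member meets it. Otherwise they induce a block-minimal graph with no IT, which has at most $|\mathcal{S}| - 1$ components by the induction hypothesis with $t = 0$.

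Let $Z$ consist of the other members of $Y \setminus \{K\}$. Then $|Z| \ge |Y| - |\mathcal{S}| \ge 1$ and $N(Z) \subseteq N(Y) \setminus \mathcal{S}$, so
\begin{align*}
	|N(Z)| \le |Y| + t - |\mathcal{S}| \le |Z| + t.
\end{align*}
This contradicts the minimality of $Y$.
\end{proof}

\end{document}
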